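\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{con}[prop]{Construction}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\g}{\mathfrak{g}}

\title{Recovering the whole quantum group from the derived Hall algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover the quantum group $U_v(\g)$, with its coproduct, its $R$-matrix and its braid symmetries, from bimodules over Toën's derived Hall algebra. For a Dynkin quiver, the bimodules which commute with distant shifts of the heart form a braided tensor category, equivalent to the category of locally finite $U_v(\g)$-modules. For an arbitrary acyclic quiver, we obtain all weight modules as bimodules over the composition subalgebra. We also show that Kashiwara--Kim--Oh--Park's braid group action singles out the integrable modules and induces Lusztig's automorphisms.
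\end{abstract}

\maketitle

\section{Introduction}

\subsection{Derived Hall algebras}
Let $Q$ be a finite acyclic quiver, $\g$ the associated Kac--Moody algebra and $\Bbbk$ a field with $q=v^2$ elements. By theorems of Ringel \cite{Ringel} and Green \cite{Green}, the simple $\Bbbk Q$-modules generate, inside the Hall algebra of $\mathrm{mod}(\Bbbk Q)$, a copy of the positive part of $U_v(\g)$. The hope of finding the rest of the quantum group in the derived category $D^b(Q)$ was one motivation for Toën's derived Hall algebra \cite{Toen}, cf.\ the account in \cite[\S~1.1]{Contu}.

The derived Hall algebra turned out to be a different object. It contains one copy of the positive part for each shift of the heart, and consecutive copies form a Heisenberg double, not a Drinfeld double, as in Kapranov's lattice algebra \cite{Kapranov}. For $Q$ of Dynkin type, Hernandez--Leclerc \cite{HL} identified it with a quantum Grothendieck ring of the quantum loop algebra of $\g$. Bridgeland \cite{Bridgeland} obtained the algebra $U_v(\g)$ by replacing bounded complexes with $2$-periodic ones, which led to Gorsky's semi-derived Hall algebras \cite{Gorsky}. More recently, Contu \cite{Contu} lifted the cluster structure and the braid group action of the quantum Grothendieck ring to the semi-derived Hall algebra of bounded complexes.

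In this article, we return to the original question. We show that the Hall algebra of \emph{bounded} complexes does determine the whole quantum group, together with its coproduct and its $R$-matrix. The quantum group arises by Tannakian reconstruction from a category of bimodules.

\subsection{Local bimodules and the quantum group}
Let $\HH$ be the subalgebra of the twisted derived Hall algebra generated by the rescaled classes $x_{i,m}$ of the shifted simple modules $S_i[m]$. It is the whole derived Hall algebra if $Q$ is of Dynkin type. It is graded by the Grothendieck group, and we write $|x|$ for the degree of $x$. Its far apart shifts commute up to a power of $v$:
\[
x_{i,m}\,x_{j,p}=v^{(|x_{i,m}|,|x_{j,p}|)}\,x_{j,p}\,x_{i,m}\qquad (p\geq m+2).
\]
Let $M$ be an $\HH$-bimodule graded by a weight lattice. Roughly speaking, an element of $M$ is \emph{supported in} $[a,b]$ if it obeys the same commutation rules as a product of generators with shifts in $[a,b]$ (Definition~\ref{de_support}). This makes sense for the empty interval $[n+1,n]$, which we call the \emph{cut} $n$. We write $\Phi_n(M)$ for the space of elements supported there.

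\begin{teo}[Theorem~\ref{teo_reconstruction}]\label{intro_A}
For any acyclic quiver $Q$, the functor $\Phi_0$ is a monoidal equivalence from the category of graded $\HH$-bimodules $M$ generated by $\Phi_0(M)$ to the category of weight modules over $U_v(\g)$. Up to scalars, the generators $E_i$ and $F_i$ act as the $v$-commutators with $x_{i,0}$ and $x_{i,1}$.
\end{teo}

This category depends on the choice of a cut. To remove the choice, call a bimodule \emph{local} if it is generated by elements supported arbitrarily far to the left, and also by elements supported arbitrarily far to the right.

\begin{teo}[Theorems~\ref{teo_local} and~\ref{teo_braiding}]\label{intro_B}
The category of local bimodules has a unique braiding $c$ such that
\[
c(e\otimes f)=v^{(|e|,|f|)}f\otimes e
\]
whenever $e$ is supported far enough to the left of $f$. As a braided tensor category, it is equivalent to the category of locally finite weight modules over $U_v(\g)$, braided by the $R$-matrix.
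\end{teo}

In Dynkin type, locality and the braiding do not depend on the choice of a heart (Remark~\ref{rem_intrinsic}). So the braided category of representations of $U_v(\g)$ is attached to the triangulated category $D^b(Q)$ by a construction which mentions neither a coproduct nor a double. As a consequence, the quantum Grothendieck ring is the algebra of $U_v(\g)$-invariants of an extension in which every simple local bimodule occurs (Corollary~\ref{cor_invariants}).

\subsection{The braid group action}
Kashiwara--Kim--Oh--Park \cite{KKOP21,KKOP24} introduced automorphisms $\sigma_i$ of $\HH$ which satisfy the braid relations; see also \cite{JLO,Contu}. They agree with Lusztig's automorphisms $T_i$ on part of each copy of the positive part. However, $\sigma_i$ has infinite order on $x_{i,m}$ for a simple reason, namely it raises the shift, whereas $T_i$ exchanges the two halves of the quantum group. The next theorem accounts for all of $T_i$. We write $M^\beta$ for the twist of a bimodule $M$ by a braid $\beta$. Here $v$ is an indeterminate and $Q$ is arbitrary, or $v=\sqrt q$ and $Q$ is of Dynkin type.

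\begin{teo}[Theorem~\ref{teo_braid}]\label{intro_C}
Let $M$ be a graded bimodule generated by $V=\Phi_0(M)$. Then $V$ is integrable if and only if $M^\beta$ is generated by $\Phi_0(M^\beta)$ for every braid $\beta$. In this case $\Phi_0(M^{\sigma_i})$ is the twist of $V$ by $T_i$, up to a rescaling of the generators.
\end{teo}

\subsection{Earlier work and limitations}
The idea of recovering a symmetry from localized and transportable sectors is due to Doplicher--Haag--Roberts \cite{DHR}, and its formulation with bimodules to Jones \cite{Jones}. The closest earlier result is that of Nill--Szlachányi \cite{NS}: the sectors of the spin chain of a finite-dimensional $C^*$-Hopf algebra are the representations of its Drinfeld double. See also \cite{AFFS}. We follow their strategy of compressing supports to two sites. In our setting the sites are infinite-dimensional braided Hopf algebras and there is no $C^*$-structure. Compression is then possible only under nilpotency conditions, and these are what distinguish the three classes of modules above. Proposition~\ref{prop_action} is a form of Kashaev's embedding of a Drinfeld double into a product of two Heisenberg doubles \cite{Kashaev}. Lemma~\ref{lem_compression} adapts Kashiwara's argument for the $q$-boson algebra \cite[\S~3.4]{Kashiwara}.

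Outside Dynkin type, we treat only the composition subalgebra. We do not classify the bimodules which have bounded support but cannot be transported. We also make no progress on the main open question about the cluster structure of $\HH$, namely whether every real simple module is a cluster monomial.

\section{Derived Hall algebras and quantum groups}\label{sec_recollections}

Let $I$ be the vertex set of $Q$. We identify the Grothendieck group of $D^b(Q)$ with the root lattice $\bigoplus_{i\in I}\mathbb{Z}\alpha_i$. The symmetrized Euler form is then given by $(\alpha_i,\alpha_j)=a_{ij}$, where $(a_{ij})$ is the Cartan matrix of $\g$. Fix a lattice $P$ containing the root lattice, and a symmetric extension $P\times P\to\mathbb{Q}$ of the form such that $(P,\alpha_i)\subset\mathbb{Z}$ for all $i$. In Dynkin type, we take the weight lattice.

We work in one of two settings. Either $\KK=\mathbb{C}$ and $v=\sqrt q$, or $v$ is an indeterminate and $\KK$ is an algebraic closure of $\mathbb{Q}(v)$, in which we fix compatible rational powers of $v$. Algebras and unadorned tensor products are over $\KK$.

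\subsection{The quantum group}
Let $\ff=\bigoplus_\nu\ff_\nu$ be the algebra generated by elements $\theta_i$ of degree $\alpha_i$ subject to the \emph{Serre relations}
\[
\sum_{r+s=1-a_{ij}}(-1)^r\,\theta_i^{(r)}\theta_j\theta_i^{(s)}=0\qquad(i\neq j).
\]
Let $r_i$ and ${}_ir$ be the linear maps $\ff\to\ff$ which vanish on $1$ and satisfy
\[
r_i(y\theta_j)=\delta_{ij}y+v^{a_{ij}}r_i(y)\theta_j,\qquad
{}_ir(\theta_jy)=\delta_{ij}y+v^{a_{ij}}\theta_j\,{}_ir(y).
\]
We use the following two facts.
\begin{itemize}
\item[(F1)] Let $(A_i)$ and $(B_i)$ be two families in an algebra, each satisfying the Serre relations. If $B_jA_i=v^{a_{ij}}A_iB_j$ for all $i,j$, then the $A_i+B_i$ satisfy the Serre relations.
\item[(F2)] Let $\nu\neq0$. An element of $\ff_\nu$ killed by all the $r_i$, or by all the ${}_ir$, is zero.
\end{itemize}
The first expresses the existence of the twisted coproduct of $\ff$, and the second the non-degeneracy of its bilinear form. For generic $v$, see \cite[\S~1.2, \S~33.1]{Lusztig}. For $v=\sqrt q$, the algebra $\ff$ is the composition algebra of $\mathrm{mod}(\Bbbk Q)$, by \cite{Ringel,Green} and \cite[Thm.~1.1]{SVdB}. The two facts then come from Green's coproduct and his positive definite form.

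The quantum group $U=U_v(\g)$ is generated by $E_i$, $F_i$ $(i\in I)$ and $K_\mu$ ($\mu$ in the root lattice). We put $K_i=K_{\alpha_i}$. The relations are the Serre relations for the $E_i$ and for the $F_i$, together with $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$ and
\[
K_\mu E_i=v^{(\mu,\alpha_i)}E_iK_\mu,\qquad K_\mu F_i=v^{-(\mu,\alpha_i)}F_iK_\mu,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v-v^{-1}}.
\]
The coproduct is given by $\Delta K_\mu=K_\mu\otimes K_\mu$ and
\begin{equation}\label{eq_coproduct}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.
\end{equation}
A \emph{weight module} is a $U$-module $V=\bigoplus_{\lambda\in P}V_\lambda$ such that $K_\mu$ acts on $V_\lambda$ by $v^{(\mu,\lambda)}$, and $E_i$, $F_i$ have degrees $\alpha_i$, $-\alpha_i$. Morphisms are homogeneous of degree zero. A weight module is \emph{locally finite} if it is a sum of finite-dimensional weight submodules. It is \emph{integrable} if each $E_i$ and each $F_i$ acts locally nilpotently.

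We say that a family of operators is \emph{nilpotent on} a vector if all sufficiently long products of its members kill this vector.

\subsection{The derived Hall algebra}
Suppose first that $v=\sqrt q$. In the twisted derived Hall algebra of $Q$, with the conventions of \cite[\S~8]{HL}, let $x_{i,m}$ be the class of $S_i[m]$ multiplied by $v^{1/2}(v-v^{-1})$. Its degree is $|x_{i,m}|=(-1)^m\alpha_i$. Let $\HH$ be the subalgebra generated by these elements, and $H_m$ the subalgebra generated by the $x_{i,m}$ for a fixed $m$.

\begin{prop}[{\cite[\S~7]{Toen}, \cite[\S~8]{HL}}]\label{prop_presentation}
For each $m$, the assignment $\theta_i\mapsto x_{i,m}$ defines an isomorphism $\ff\to H_m$. The algebra $\HH$ is presented by the Serre relations for each $m$ and the relations
\begin{equation}\label{eq_relation}
x_{i,m}x_{j,p}-v^{(|x_{i,m}|,|x_{j,p}|)}x_{j,p}x_{i,m}=\delta_{ij}\,\delta_{p,m+1}\,(1-v^{-2})\qquad(m<p).
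\end{equation}
\end{prop}

In \cite{HL} the quiver is of Dynkin type, but \eqref{eq_relation} is the case of two simple modules in Toën's relations, which hold for any $Q$. There are no further relations. Indeed, \eqref{eq_relation} allows one to order any product by shifts, and ordered products of bases of the $H_m$ are linearly independent because every complex is the sum of its shifted cohomologies.

When $v$ is an indeterminate, we define $\HH$ by this presentation. It is the \emph{bosonic extension} of \cite{KKOP25}, with their parameter equal to $v^{-1}$, and again $H_m\cong\ff$. In Dynkin type, it is the quantum Grothendieck ring with scalars extended to $\KK$ \cite[Thm.~7.3]{HL}.

For $a\leq b+1$, let $H_{[a,b]}$ be the subalgebra generated by $H_a,\dots,H_b$, with $H_{[a,a-1]}=\KK$. We define $H_{\leq b}$ and $H_{\geq a}$ similarly. By \eqref{eq_relation} we have $H_mH_p=H_pH_m$. Hence $H_{[a,b]}$ is the product of $H_a,\dots,H_b$ \emph{taken in any order}.

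\section{On the supports of graded bimodules}\label{sec_supports}

From now on, a \emph{bimodule} is a $P$-graded $\HH$-bimodule, and morphisms have degree zero. Elements whose degree appears in a formula are assumed to be homogeneous. For a generator $x=x_{i,m}$ and an element $e$ of a bimodule $M$, set
\[
L_x(e)=xe-v^{(|x|,|e|)}ex,\qquad R_x(e)=ex-v^{(|x|,|e|)}xe.
\]
We also write $L_{i,m}$ and $R_{i,m}$ for these operators. On a tensor product $M\otimes_{\HH}N$, they satisfy
\begin{equation}\label{eq_Leibniz}
\begin{aligned}
L_x(e\otimes f)&=L_x(e)\otimes f+v^{(|x|,|e|)}e\otimes L_x(f),\\
R_x(e\otimes f)&=e\otimes R_x(f)+v^{(|x|,|f|)}R_x(e)\otimes f.
\end{aligned}
\end{equation}
Taking $M$ or $N$ equal to $\HH$, we get the same rules for the products $he$ and $eh$, where $h\in\HH$.

\begin{lem}\label{lem_commutators}
Let $M$ be a bimodule. Let $x=x_{i,m}$ and $y=x_{j,p}$ with $m<p$, and let $\kappa$ be the right-hand side of \eqref{eq_relation}.
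\begin{itemize}
\item[(i)] We have $[L_x,R_y](e)=\kappa\,\bigl(v^{(|x|,|e|)}-v^{(|y|,|e|)}\bigr)\,e$.
\item[(ii)] If $L_xe=0$, then $L_xL_ye=0$. If $R_ye=0$, then $R_yR_xe=0$.
\item[(iii)] For a fixed $m$, the $L_{i,m}$ satisfy the Serre relations, and so do the $R_{i,m}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $s=v^{(|x|,|e|)}$, $s'=v^{(|y|,|e|)}$ and $t=v^{(|x|,|y|)}$. Relation \eqref{eq_relation} says that $L_x(y)=R_y(x)=\kappa$. By \eqref{eq_Leibniz},
\[
L_x(ey)=L_x(e)y+s\kappa e,\qquad L_x(ye)=\kappa e+t\,yL_x(e).
\]
Therefore
\[
L_xR_ye=L_x(e)y-s't\,yL_x(e)+\kappa(s-s')e=R_yL_xe+\kappa(s-s')e,
\]
which is (i). If $L_xe=0$, the same formulas give $L_xL_ye=\kappa(1-ss')e$. This vanishes, since $\kappa\neq0$ forces $|y|=-|x|$. Likewise, $R_ye=0$ gives $R_yR_xe=\kappa(1-ss')e=0$. This proves (ii).

For (iii), write $L_{i,m}=A_i+B_i$, where $A_ie=x_{i,m}e$ and $B_ie=-v^{(|x_{i,m}|,|e|)}ex_{i,m}$. The element $B_{i_1}\cdots B_{i_d}e$ is a multiple of $e\,x_{i_d,m}\cdots x_{i_1,m}$, by a scalar which does not depend on the order of the indices. The Serre relations are invariant under reversal up to sign, so the $B_i$ satisfy them. Since $B_jA_i=v^{a_{ij}}A_iB_j$, we conclude by (F1). For the $R_{i,m}$, exchange left and right.
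\end{proof}

\begin{de}\label{de_support}
For $a\leq b+1$, the space of elements of $M$ \emph{supported in} $[a,b]$ is
\[
M[a,b]=\{e\in M\mid L_{i,m}e=0\text{ for }m\leq a-2,\ \ R_{i,m}e=0\text{ for }m\geq b+2,\ \ i\in I\}.
\]
We set $\Phi_n(M)=M[n+1,n]$. We say that $M$ is \emph{generated at the cut $n$} if $M=\Phi_n(M)\HH$.
\end{de}

Thus $e$ belongs to $M[a,b]$ if and only if
\begin{equation}\label{eq_far}
he=v^{(|h|,|e|)}eh\quad(h\in H_{\leq a-2}),\qquad eh=v^{(|h|,|e|)}he\quad(h\in H_{\geq b+2}).
\end{equation}
The spaces $M[a,b]$ are graded, and they increase when $a$ decreases or $b$ increases. By \eqref{eq_relation} and \eqref{eq_Leibniz}, we have $M[a,b]\,H_{[a,b]}\subset M[a,b]$. By Lemma~\ref{lem_commutators}~(i) and (ii), the space $M[a,b]$ is stable under the $L_{i,a-1}$ and the $R_{i,b+1}$.

The next lemma tells us when a support can be shrunk.

\begin{lem}\label{lem_compression}
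Let $M$ be a bimodule and $a\leq b$.
\begin{itemize}
\item[(i)] The multiplication map $M[a+1,b]\otimes H_a\to M[a,b]$ is injective. Its image consists of the elements on which the family $(L_{i,a-1})_{i\in I}$ is nilpotent.
\item[(ii)] The multiplication map $M[a,b-1]\otimes H_b\to M[a,b]$ is injective. Its image consists of the elements on which the family $(R_{i,b+1})_{i\in I}$ is nilpotent.
\end{itemize}
\end{lem}

\begin{proof}
We prove (i). By Lemma~\ref{lem_commutators}~(iii), there is an action $w\mapsto L_w$ of $\ff$ on any bimodule such that $\theta_i$ acts by $L_{i,a-1}$. Let $H_a^\nu$ be the image of $\ff_\nu$ in $H_a$. By \eqref{eq_relation} and \eqref{eq_Leibniz}, the operator $L_{i,a-1}$ acts on $H_a^\nu$ as
\[
(1-v^{-2})\,v^{-(\alpha_i,\nu-\alpha_i)}\,r_i.
\]
By (F2), the pairing
\begin{equation}\label{eq_pairing}
\ff_\nu\times H_a^\nu\longrightarrow\KK,\qquad (w,y)\longmapsto L_w(y)
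\end{equation}
has zero right kernel. The two spaces have the same finite dimension, so the pairing is perfect. For $e\in M[a+1,b]$, $y\in H_a$ and $w\in\ff_\nu$, we have
\begin{equation}\label{eq_contraction}
L_w(ey)=v^{(-1)^{a-1}(\nu,|e|)}\,e\,L_w(y).
\end{equation}

Let $u=\sum_\nu u_\nu$ be a non-zero element of the kernel of the multiplication map, with $u_\nu\in M[a+1,b]\otimes H_a^\nu$. Choose $\nu$ of maximal height such that $u_\nu\neq0$. For $w\in\ff_\nu$, the operator $L_w$ kills the images of the other components. By \eqref{eq_contraction}, the contraction of $u_\nu$ with every $w\in\ff_\nu$ is zero. This contradicts the perfectness of \eqref{eq_pairing}.

By \eqref{eq_contraction}, the family $(L_{i,a-1})$ is nilpotent on each element of the image. Conversely, suppose that $e\in M[a,b]$ is killed by all products of $d+1$ of these operators. If $d=0$, then $e\in M[a+1,b]$. In general, for each $\nu$ of height $d$, the linear map $w\mapsto L_w(e)$ sends $\ff_\nu$ to $M[a+1,b]$. Since \eqref{eq_pairing} is perfect, there is $e_\nu\in M[a+1,b]H_a^\nu$ such that $L_w(e_\nu)=L_w(e)$ for all $w\in\ff_\nu$. Then $e-\sum_\nu e_\nu$ is killed by all products of $d$ operators, and we conclude by induction.

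The proof of (ii) is the same. On $H_b^\nu$, the operator $R_{i,b+1}$ is a non-zero multiple of ${}_ir$, and \eqref{eq_contraction} is replaced by $R_w(ey)=e\,R_w(y)$.
\end{proof}

\begin{cor}\label{cor_free}
Let $M$ be a bimodule.
\begin{itemize}
\item[(i)] For any $n$, the multiplication map $\Phi_n(M)\otimes\HH\to M$ is injective.
\item[(ii)] If $N\subset M[a,b]$ is a right $H_{[a,b]}$-submodule, then $N\HH\cap M[a,b]=N$.
\item[(iii)] If $M$ is generated at the cut $n$, then $M[a,b]=\Phi_n(M)H_{[a,b]}$ whenever $a\leq n+1$ and $b\geq n$.
\item[(iv)] If $V\subset\Phi_n(M)$ is a subspace such that $V\HH=M$, then $V=\Phi_n(M)$.
\end{itemize}
\end{cor}

\begin{proof}
Let $a'\leq a\leq b+1$ and $b\leq b'$. By repeated use of Lemma~\ref{lem_compression}, the multiplication map
\[
M[a,b]\otimes H_{a-1}\otimes\cdots\otimes H_{a'}\otimes H_{b+1}\otimes\cdots\otimes H_{b'}\longrightarrow M[a',b']
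\]
is injective. For $[a,b]=[n+1,n]$, this gives (i).

An element of $N\HH$ comes from $N\otimes H_{a-1}\otimes\cdots\otimes H_{b'}$, for suitable $a'$ and $b'$. If it lies in $M[a,b]$, it also comes from $M[a,b]\otimes1\otimes\cdots\otimes1$. By injectivity it lies in $N$, which proves (ii). Statement (iii) is (ii) for $N=\Phi_n(M)H_{[a,b]}$, and (iv) follows from (i).
\end{proof}

\section{The quantum group of the derived Hall algebra}\label{sec_reconstruction}

Put $\zeta=(1-v^{-2})(v-v^{-1})$.

\begin{prop}\label{prop_action}
Every bimodule $M$ is a weight module over $U$, for its given grading and for
\[
E_i=L_{i,0},\qquad F_i=\zeta^{-1}R_{i,1}.
\]
The subspace $\Phi_0(M)$ is a submodule. For bimodules $M$ and $N$, the canonical map $M\otimes N\to M\otimes_{\HH}N$ is $U$-linear for the coproduct \eqref{eq_coproduct}.
\end{prop}

\begin{proof}
The Serre relations are Lemma~\ref{lem_commutators}~(iii). Part (i) of the same lemma gives
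\[
[L_{i,0},R_{j,1}]=\delta_{ij}(1-v^{-2})(K_i-K_i^{-1}).
\]
The space $\Phi_0(M)=M[1,0]$ is stable under $L_{i,0}$ and $R_{i,1}$. The last assertion is \eqref{eq_Leibniz}.
\end{proof}

For $e\in\Phi_0(M)$, the definitions express $x_{i,m}e$ in terms of the right action of $\HH$ and the action of $U$. The resulting formulas suggest the following construction.

\begin{con}
Set $G_i=\zeta F_iK_i$. For $x=x_{i,m}$, define an element of $U\otimes\HH$ by
\begin{equation}\label{eq_rho}
\rho(x)=\begin{cases}
K_{|x|}\otimes x+\delta_{m,0}\,E_i\otimes1,& m\leq0,\\
K_{-|x|}\otimes x-\delta_{m,1}\,G_i\otimes1,& m\geq1.
\end{cases}
\end{equation}
We claim that $\rho$ extends to an algebra homomorphism $\HH\to U\otimes\HH$.

The Serre relations are clear for $m\neq0,1$. For $m=0$, apply (F1) to $A_i=E_i\otimes1$ and $B_i=K_i\otimes x_{i,0}$. For $m=1$, apply it to $A_i=K_i\otimes x_{i,1}$ and $B_i=-G_i\otimes1$. The $G_i$ satisfy the Serre relations because the $F_i$ do.

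Let $x=x_{i,m}$ and $y=x_{j,p}$ with $m<p$. Put $t=v^{(|x|,|y|)}$ and $\kappa=xy-tyx$. We expand $\rho(x)\rho(y)-t\rho(y)\rho(x)$. The terms which contain exactly one factor $E$ or $G$ cancel. Indeed,
\[
K_{|x|}X=t\,XK_{|x|}\ \text{ if $X\in U$ has degree $|y|$},\qquad
XK_{-|y|}=t\,K_{-|y|}X\ \text{ if $X$ has degree $|x|$}.
\]
These cover all cases, since a factor $E$ or $G$ in $\rho(y)$ forces $m\leq0$, and one in $\rho(x)$ forces $p\geq1$.

If $(m,p)\neq(0,1)$, there remains only the term without such a factor. It is $0$ if $\kappa=0$. If $\kappa\neq0$, then $m$ and $p$ lie on the same side of the cut and $|x|+|y|=0$, so this term is $\kappa$. If $(m,p)=(0,1)$, there remains
\[
\kappa K_i^2-(E_iG_j-v^{-a_{ij}}G_jE_i)=\kappa K_i^2-\zeta[E_i,F_j]K_j=\kappa K_i^2-\kappa(K_i^2-1)=\kappa.
\]
This proves the claim.

For a weight module $V$, we define the bimodule
\[
\MM(V)=V\otimes\HH,
\]
with the total grading, the obvious right action, and the left action given by $\rho$.
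\end{con}

\begin{teo}\label{teo_reconstruction}
The bimodules generated at the cut $0$ form a monoidal category under $\otimes_{\HH}$. The functors $\Phi_0$ and $\MM$ are quasi-inverse monoidal equivalences between this category and the category of weight modules over $U$.
\end{teo}

\begin{proof}
Let $V$ be a weight module. By \eqref{eq_rho}, the subspace $V\otimes1$ lies in $\Phi_0(\MM(V))$, and $L_{i,0}$, $R_{i,1}$ act on it as $E_i$, $\zeta F_i$. By Corollary~\ref{cor_free}~(iv), we have $\Phi_0(\MM(V))=V$ as $U$-modules.

Conversely, let $M$ be generated at the cut $0$, and put $V=\Phi_0(M)$. By Corollary~\ref{cor_free}~(i), the multiplication map $V\otimes\HH\to M$ is an isomorphism of graded right modules. For $e\in V$ and $x=x_{i,m}$, we have
\[
xe=v^{(|x|,|e|)}ex+L_xe\quad(m\leq0),\qquad xe=v^{-(|x|,|e|)}(ex-R_xe)\quad(m\geq1).
\]
Here $L_xe=\delta_{m,0}E_ie$ in the first formula and $R_xe=\delta_{m,1}\zeta F_ie$ in the second. These are the formulas \eqref{eq_rho}, so $\MM(V)\cong M$. Both isomorphisms are natural.

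Finally, let $M$ and $N$ be generated at the cut $0$. Then
\[
M\otimes_{\HH}N=\Phi_0(M)\otimes N=\Phi_0(M)\otimes\Phi_0(N)\otimes\HH.
\]
By \eqref{eq_Leibniz}, the space $\Phi_0(M)\otimes\Phi_0(N)$ lies in $\Phi_0(M\otimes_{\HH}N)$. By Corollary~\ref{cor_free}~(iv), the two spaces are equal. This identification is associative, and it is $U$-linear by Proposition~\ref{prop_action}. In the same way, $\Phi_0(\HH)=\KK$.
\end{proof}

\begin{rem}\label{rem_shift}
The assignment $x_{i,m}\mapsto x_{i,m+1}$ defines an automorphism of $\HH$ which negates degrees. Twisting a bimodule by it and negating its grading replaces $\Phi_n$ by $\Phi_{n+1}$. Hence every statement about the cut $0$ has an analogue at any other cut.
\end{rem}

\section{A braiding on local bimodules}\label{sec_local}

\subsection{Moving the cut}

\begin{prop}\label{prop_transport}
Let $V$ be a weight module and $M=\MM(V)$.
\begin{itemize}
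\item[(i)] $M$ is generated at the cut $1$ if and only if the family $(E_i)$ is nilpotent on each vector of $V$. In this case $\Phi_1(M)\cong V$ as graded vector spaces.
\item[(ii)] $M$ is generated at the cut $-1$ if and only if the family $(F_i)$ is nilpotent on each vector of $V$. In this case $\Phi_{-1}(M)\cong V$ as graded vector spaces.
\end{itemize}
\end{prop}

\begin{proof}
By Corollary~\ref{cor_free}~(iii), we have $M[1,1]=VH_1$. If $M$ is generated at the cut $1$, the same corollary gives $M[1,1]=\Phi_1(M)H_1$. Conversely, if $V\subset\Phi_1(M)H_1$, then $M$ is generated at the cut $1$. By Lemma~\ref{lem_compression}~(i) with $a=b=1$, this inclusion is equivalent to the nilpotency condition in (i).

If it holds, then $V\otimes H_1=\Phi_1(M)\otimes H_1$ as graded right $H_1$-modules. Reducing modulo the augmentation ideal of $H_1$ gives $V\cong\Phi_1(M)$. For (ii), use $M[0,0]=VH_0$ and Lemma~\ref{lem_compression}~(ii).
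\end{proof}

\begin{de}
A bimodule $M$ is \emph{local} if, for every $n\in\mathbb{Z}$, we have
\[
M=\sum_{b\geq n}M[n,b]\,\HH\qquad\text{and}\qquad M=\sum_{a\leq n}M[a,n]\,\HH.
\]
\end{de}

\begin{teo}\label{teo_local}
For a bimodule $M$, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is local;
\item[(ii)] $M$ is generated at every cut;
\item[(iii)] $M\cong\MM(V)$ for a locally finite weight module $V$.
\end{itemize}
In particular, $\Phi_0$ is a monoidal equivalence from the local bimodules to the locally finite weight modules.
\end{teo}

\begin{proof}
Assume (i). Let $a\leq b$ and $e\in M[a,b]$. By locality, $e\in M[a+1,b']\HH$ for some $b'\geq b$. The space $N=M[a+1,b']H_a$ is a right $H_{[a,b']}$-submodule of $M[a,b']$, so $e\in N$ by Corollary~\ref{cor_free}~(ii). By Lemma~\ref{lem_compression}~(i) for the interval $[a,b']$, the family $(L_{i,a-1})$ is nilpotent on $e$. The same lemma for $[a,b]$ now gives
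\[
M[a,b]=M[a+1,b]H_a.
\]
Using the second half of the definition of locality, we obtain in the same way $M[a,b]=M[a,b-1]H_b$. By induction, $M[a,b]\subset\Phi_n(M)\HH$ whenever $a\leq n+1$ and $b\geq n$. These spaces generate $M$, so (ii) holds. Conversely, (ii) implies (i) because $\Phi_n(M)\subset M[n,n]$.

Assume (ii) and put $V=\Phi_0(M)$. By Theorem~\ref{teo_reconstruction}, we have $M\cong\MM(V)$. By Proposition~\ref{prop_transport}, both families $(E_i)$ and $(F_i)$ are nilpotent on each vector of $V$. By the triangular decomposition of $U$, each weight vector generates a finite-dimensional submodule. This is (iii).

To deduce (ii) from (iii), we may assume that $V$ is finite-dimensional. The simple roots are linearly independent, so both families are nilpotent on $V$ for reasons of degree. By Proposition~\ref{prop_transport}, the bimodule $M$ is generated at the cuts $\pm1$, and the spaces $\Phi_{\pm1}(M)$ are finite-dimensional. By Remark~\ref{rem_shift}, we can repeat the argument at these cuts, and so on.
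\end{proof}

\subsection{The $R$-matrix}

\begin{prop}\label{prop_flip}
Let $m<n$. Let $M$ be generated at the cut $m$ and $N$ at the cut $n$. There is a unique isomorphism of bimodules $c_{m,n}:M\otimes_{\HH}N\to N\otimes_{\HH}M$ such that
\begin{equation}\label{eq_flip}
c_{m,n}(e\otimes f)=v^{(|e|,|f|)}f\otimes e
\end{equation}
for all $e\in\Phi_m(M)$ and $f\in\Phi_n(N)$. Moreover, \eqref{eq_flip} holds for all $e\in M[a,m]$ and $f\in N[n+1,b]$, where $a\leq m+1$ and $b\geq n$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor_free}~(i), the two tensor products are the free right modules on $\Phi_m(M)\otimes\Phi_n(N)$ and $\Phi_n(N)\otimes\Phi_m(M)$. So \eqref{eq_flip} defines an isomorphism of graded right modules. We check that it is left linear.

Let $x=x_{i,p}$, $e\in\Phi_m(M)$ and $f\in\Phi_n(N)$. Put $s=v^{(|x|,|e|)}$ and $s'=v^{(|x|,|f|)}$. Then
\[
xe=s^{\eta}\,ex+e',\qquad xf=s'^{\,\eta'}fx+f',
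\]
with $e'\in\Phi_m(M)$ and $f'\in\Phi_n(N)$. Here $\eta=1$ if $p\leq m$ and $\eta=-1$ otherwise, and $e'=0$ unless $p\in\{m,m+1\}$. The same holds for $\eta'$ and $f'$ with $n$ in place of $m$. We get
\begin{align*}
x(e\otimes f)&=s^\eta s'^{\,\eta'}(e\otimes f)x+s^\eta\,e\otimes f'+e'\otimes f,\\
x(f\otimes e)&=s^\eta s'^{\,\eta'}(f\otimes e)x+f'\otimes e+s'^{\,\eta'}f\otimes e'.
\end{align*}
Put $\tau=v^{(|e|,|f|)}$. Then $c_{m,n}(e\otimes f')=\tau s\,f'\otimes e$ and $c_{m,n}(e'\otimes f)=\tau s'f\otimes e'$. If $f'\neq0$, then $p\geq n>m$, so $\eta=-1$. If $e'\neq0$, then $p\leq m+1\leq n$, so $\eta'=1$. Hence $c_{m,n}$ sends the first line to $\tau$ times the second, as required.

For the last assertion, by Corollary~\ref{cor_free}~(iii) we may assume that $e=e_0y$ and $f=f_0y'$, with $e_0\in\Phi_m(M)$, $y\in H_{[a,m]}$, $f_0\in\Phi_n(N)$ and $y'\in H_{[n+1,b]}$. By \eqref{eq_far}, we have $yf=v^{(|y|,|f|)}fy$ and $e_0y'=v^{(|e_0|,|y'|)}y'e_0$. Therefore
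\[
c_{m,n}(e\otimes f)=v^{(|y|,|f|)+(|e_0|,|f_0|)}f_0\otimes e_0y'y=v^{(|e|,|f|)}f\otimes e.\qedhere
\]
\end{proof}

For locally finite weight modules $V$ and $W$, let $\mathcal{R}_{W,V}:W\otimes V\to V\otimes W$ be the commutativity isomorphism of \cite[Thm.~32.1.5]{Lusztig}. It is the $U$-linear map
\[
f\otimes e\longmapsto v^{-(|e|,|f|)}\,\Theta(e\otimes f),
\]
where $\Theta$ is the quasi-$R$-matrix. Recall that $\Theta-1$ is a sum of tensors whose second factors are polynomials in the $E_i$ without constant term.

\begin{teo}\label{teo_braiding}
For local bimodules $M$ and $N$, the isomorphism $c_{m,n}$ does not depend on the pair $m<n$. These isomorphisms define a braiding $c$ on the category of local bimodules. Under the equivalence of Theorem~\ref{teo_local}, it corresponds to the braiding $\mathcal{R}_{W,V}^{-1}:V\otimes W\to W\otimes V$.
\end{teo}

\begin{proof}
Let $m'\leq m<n\leq n'$. Then $\Phi_{m'}(M)\subset M[m'+1,m]$ and $\Phi_{n'}(N)\subset N[n+1,n']$. By the last assertion of Proposition~\ref{prop_flip}, we have $c_{m,n}=c_{m',n'}$. Any two pairs admit a common such pair $(m',n')$, which proves independence. Naturality is clear.

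Let $e\in\Phi_0(M)$, $f\in\Phi_1(N)$ and $f'\in\Phi_1(N')$. Then $f\otimes f'\in\Phi_1(N\otimes_{\HH}N')$. Both $c_{M,N\otimes N'}$ and $(1\otimes c_{M,N'})(c_{M,N}\otimes1)$ send $e\otimes f\otimes f'$ to
\[
v^{(|e|,|f|+|f'|)}f\otimes f'\otimes e.
\]
Such tensors generate the source, so the first hexagon identity holds. The second is proved in the same way, with two elements at the cut $0$ and one at the cut $1$.

Put $V=\Phi_0(M)$ and $W=\Phi_0(N)$. The braiding restricts to a $U$-linear map $V\otimes W\to W\otimes V$. Let $f\in W$ be killed by all the $E_i=L_{i,0}$. Then $f$ also belongs to $\Phi_1(N)$, so $c(e\otimes f)=v^{(|e|,|f|)}f\otimes e$ for all $e\in V$. It follows that $\mathcal{R}_{W,V}\circ c$ fixes $e\otimes f$.

It remains to see that these tensors generate $V\otimes W$. By complete reducibility, $W$ is spanned by the images of such vectors $f$ under products of the $F_i$. We conclude by induction from the identity
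\[
e\otimes F_if=F_i(e\otimes f)-F_ie\otimes K_i^{-1}f.\qedhere
\]
\end{proof}

Outside Dynkin type there are few locally finite modules. However, by Proposition~\ref{prop_transport}, the isomorphism $c_{0,1}$ is defined for $\MM(V)$ and $\MM(W)$ as soon as $(E_i)$ is nilpotent on each vector of $W$. If $W$ is a highest weight module, the proof above shows that $c_{0,1}$ is the unique $U$-linear map satisfying \eqref{eq_flip} for $e\in V$ and $f$ the highest weight vector. So the $R$-matrices of highest weight modules are recovered for every $Q$.

\begin{rem}\label{rem_intrinsic}
Let $Q$ be of Dynkin type and $v=\sqrt q$. Then $H_{\leq b}$ is spanned by the classes of the sums of shifted modules $X[m]$ with $m\leq b$, and similarly for $H_{\geq a}$. So \eqref{eq_far} defines supports relative to any bounded $t$-structure. Since $D^b(Q)$ has finitely many indecomposables up to shift, any two bounded $t$-structures lie within a finite shift of one another. Changing the $t$-structure therefore changes supports by a bounded amount. It changes neither the class of local bimodules nor the braiding.
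\end{rem}

\begin{cor}\label{cor_invariants}
Let $Q$ be of Dynkin type. There is an algebra $\mathcal{F}\supset\HH$, with a right action of $U$ making it a module algebra, such that $\HH$ is the subalgebra of invariants and
\[
\mathcal{F}\cong\bigoplus_{V}V^*\otimes\MM(V),
\]
where $V$ runs through the simple finite-dimensional weight modules.
\end{cor}

\begin{proof}
Let $\mathcal{O}=\bigoplus_VV^*\otimes V$ be the algebra of matrix coefficients. It is a module algebra for the left action of $U$ on the factors $V$, and for the commuting right action on the factors $V^*$. The invariants of the right action are the scalars. Since $\MM$ is monoidal, $\mathcal{F}=\MM(\mathcal{O})$ is an algebra, and it inherits the right action.
\end{proof}

In the commutative setting, the Grothendieck ring is known to be the ring of invariants of the scheme of bands of Francone--Leclerc \cite{FL}, whose coordinate ring is related to category $\mathcal{O}$ in \cite{KLLPW}. Corollary~\ref{cor_invariants} has the same shape. We do not compare the two constructions here.

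\section{The braid group action}\label{sec_braid}

In this section, we assume that $v$ is an indeterminate, or that $v=\sqrt q$ and $Q$ is of Dynkin type. We use the following result, proved in \cite[\S~3]{KKOP24} in the first case; for the second, see \cite{JLO,Contu}. There are automorphisms $\sigma_i$ of $\HH$ which satisfy the braid relations and are given by
\[
\sigma_i(x_{i,m})=x_{i,m+1},\qquad
\sigma_i(x_{j,m})=\gamma_{ij}\sum_{r+s=-a_{ij}}(-v)^{-r}x_{i,m}^{(s)}\,x_{j,m}\,x_{i,m}^{(r)}\quad(j\neq i),
\]
for certain non-zero scalars $\gamma_{ij}$. Moreover, $\sigma_i^{-1}(x_{j,m})\in H_m$ for $j\neq i$.

Let $T_i$ be Lusztig's automorphism $T''_{i,1}$ of $U$ \cite[\S~37.1]{Lusztig}. It satisfies $T_i(K_\mu)=K_{s_i\mu}$ and
\[
T_i(E_i)=-F_iK_i,\qquad T_i(E_j)=\sum_{r+s=-a_{ij}}(-v)^{-r}E_i^{(s)}E_jE_i^{(r)}\quad(j\neq i).
\]
For a weight module $V$, let $V^{T_i}$ be its twist by $T_i$, graded by $(V^{T_i})_\lambda=V_{s_i\lambda}$. If $V$ is integrable, then $V^{T_i}\cong V$ \cite[Prop.~37.1.2]{Lusztig}.

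Similarly, for a bimodule $M$, let $M^{\sigma_i}$ be the bimodule obtained by twisting both actions by $\sigma_i$, graded by $(M^{\sigma_i})_\lambda=M_{s_i\lambda}$. By iteration we define $M^\beta$ for any braid $\beta$. The form is invariant under $s_i$. Hence the operators $L_{j,m}$ and $R_{j,m}$ of $M^{\sigma_i}$ are the $v$-commutators with $\sigma_i(x_{j,m})$ in $M$.

\begin{lem}\label{lem_sigma}
Let $M=\MM(V)$, $\sigma=\sigma_i$ and $x=x_{i,1}$. Then $M^\sigma$ is generated at the cut $0$ if and only if $E_i$ acts locally nilpotently on $V$. In this case $\Phi_0(M^\sigma)\subset V\KK[x]$, and the constant term map
\[
\pi:\Phi_0(M^\sigma)\longrightarrow V,\qquad \sum_ne_nx^n\longmapsto e_0
\]
is bijective. For each $j\in I$, it intertwines $E_j$ with $\gamma_jT_i(E_j)$, where $\gamma_i=\zeta$ and $\gamma_j=\gamma_{ij}$ for $j\neq i$.
\end{lem}

\begin{proof}
By the formulas for $\sigma$, we have
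\[
\sigma(H_{\leq-2})\subset H_{\leq-1},\qquad\sigma(H_{\geq2})\subset H_{\geq2}.
\]
Hence $V\subset M^\sigma[0,0]$ by \eqref{eq_far}. Since $x=\sigma(x_{i,0})$, the space $N=V\KK[x]$ also lies in $M^\sigma[0,0]$.

Suppose that $M^\sigma$ is generated at the cut $0$. By Corollary~\ref{cor_free}~(iii) and Lemma~\ref{lem_compression}~(i), the operator $L_{i,-1}$ of $M^\sigma$ is locally nilpotent on $M^\sigma[0,0]$. This operator is the operator $L_{i,0}$ of $M$, which acts on $V$ as $E_i$.

Conversely, suppose that $E_i$ is locally nilpotent. Let $N^0$ be the kernel of $L_{i,0}$ on $N$. The algebra $\sigma(H_{\leq-1})$ is contained in the subalgebra generated by $H_{\leq-1}$ and $x_{i,0}$, and the elements of $N^0$ satisfy the first relation of \eqref{eq_far} for both of these. Hence $N^0\subset\Phi_0(M^\sigma)$. Since $L_{i,0}(x^n)=(1-v^{-2n})x^{n-1}$, an element $\sum_ne_nx^n$ of $N$ belongs to $N^0$ if and only if
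\[
E_ie_n+(1-v^{-2n-2})K_ie_{n+1}=0\qquad(n\geq0).
\]
So $\pi:N^0\to V$ is bijective. For a weight vector $e_0$, each $e_n$ is a multiple of $E_i^ne_0$. By induction on the least power of $E_i$ which kills $e_0$, we get $V\subset N^0\KK[x]$. Therefore $N^0\HH=M$, and $N^0=\Phi_0(M^\sigma)$ by Corollary~\ref{cor_free}~(iv).

It remains to compute the action. Let $e=\sum_ne_nx^n$ be a homogeneous element of $N^0$. On $\Phi_0(M^\sigma)$, the generator $E_i$ acts by $e\mapsto xe-v^{(|x|,|e|)}ex$. By \eqref{eq_rho}, the constant term of this element is $-\zeta F_iK_ie_0=\zeta T_i(E_i)e_0$.

Let $j\neq i$ and $y=\sigma(x_{j,0})\in H_0$. Then $E_j$ acts by $e\mapsto ye-v^{(|y|,|e|)}ey$. By \eqref{eq_relation}, the space $\KK[x_{i,-1}]H_0$ is a subalgebra of $\HH$. By Corollary~\ref{cor_free}, it is isomorphic to $\KK[x_{i,-1}]\otimes H_0$ as a vector space. It contains $\sigma^{-1}(H_0)$. So its image $B$ under $\sigma$ is a subalgebra containing $H_0$ and $x$.

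Let $H_0^+$ be the augmentation ideal of $H_0$. Let $\varepsilon:B\to\KK$ be the linear form which sends $1$ to $1$ and vanishes on $B\,\sigma(H_0^+)$ and on the positive powers of $x_{i,0}=\sigma(x_{i,-1})$. It is homogeneous of degree zero, so it vanishes on $H_0^+$. It also vanishes on $Bx$ and on $By$. Consider
\[
\mathrm{pr}=1\otimes\varepsilon:V\otimes B\longrightarrow V,
\]
which extends $\pi$. We have $\mathrm{pr}(ey)=0$, and $\mathrm{pr}(ye_nx^n)=0$ for $n\geq1$. Finally, by \eqref{eq_rho},
\[
\rho(y)\in\gamma_{ij}T_i(E_j)\otimes1+U\otimes H_0^+.
\]
Hence $\mathrm{pr}(ye_0)=\gamma_{ij}T_i(E_j)e_0$, which proves the lemma.
\end{proof}

\begin{teo}\label{teo_braid}
Let $V$ be a weight module and $M=\MM(V)$. The following are equivalent:
\begin{itemize}
\item[(i)] $V$ is integrable;
\item[(ii)] $M^\beta\cong M$ for every braid $\beta$;
\item[(iii)] $M^\beta$ is generated at the cut $0$ for every braid $\beta$;
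\item[(iv)] $M^{\sigma_i}$ and $M^{\sigma_i^{-1}}$ are generated at the cut $0$ for every $i\in I$.
\end{itemize}
If they hold, the bijection $\pi:\Phi_0(M^{\sigma_i})\to V$ intertwines $E_j$, $F_j$ and $K_\mu$ with $\gamma_jT_i(E_j)$, $\gamma_j^{-1}T_i(F_j)$ and $T_i(K_\mu)$.
\end{teo}

\begin{proof}
Assume (i). We start with the last assertion. For $K_\mu$ it follows from the definition of the grading, and for $E_j$ it is Lemma~\ref{lem_sigma}. Consider the operator
\[
D=\pi F_j\pi^{-1}-\gamma_j^{-1}T_i(F_j)
\]
on the integrable module $V^{T_i}$. It has degree $-\alpha_j$. It commutes with the action of $E_j$ on $V^{T_i}$, since its two terms have the same commutator with it.

As a module over the $j$-th copy of $U_v(\mathfrak{sl}_2)$, the module $V^{T_i}$ is a direct sum of finite-dimensional simple modules. Let $u$ be the lowest weight vector of such a summand, of weight $-n$. Then $E_j^{n+1}Du=DE_j^{n+1}u=0$. But $Du$ has weight $-n-2$, and $E_j^{n+2}$ is injective on the vectors of this weight. So $Du=0$, and $D$ vanishes on the summand. Thus $D=0$.

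Choose a character $\chi:P\to\KK^\times$ such that $\chi(\alpha_j)=\gamma_j$ for all $j$. Rescaling the weight spaces by $\chi$ removes the scalars $\gamma_j$. Therefore
\[
\Phi_0(M^{\sigma_i})\cong V^{T_i}\cong V.
\]
By Lemma~\ref{lem_sigma} and Theorem~\ref{teo_reconstruction}, we obtain $M^{\sigma_i}\cong M$ for all $i$, which gives (ii). The implications from (ii) to (iii) and from (iii) to (iv) are clear.

Assume (iv). By Lemma~\ref{lem_sigma}, each $E_i$ is locally nilpotent on $V$. Write $M^{\sigma_i^{-1}}\cong\MM(W)$. Then $\MM(W)^{\sigma_i}\cong M$ is generated at the cut $0$. By Lemma~\ref{lem_sigma} applied to $W$, the module $V$ is identified with a subspace of $W\KK[x_{i,1}]$. On this subspace, $\zeta F_i$ acts as the operator $R_{i,2}$ of $\MM(W)$. This operator kills $W$ and lowers the degree in $x_{i,1}$. So $F_i$ is locally nilpotent on $V$, and (i) holds.
\end{proof}

\end{document}
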